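\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\iip}[2]{(#1,#2)}
\newcommand{\gh}{\nabla^{\mathtt{h}}}
\newcommand{\gv}{\nabla^{\mathtt{v}}}
\newcommand{\divh}{\operatorname{div}^{\mathtt{h}}}
\newcommand{\divv}{\operatorname{div}^{\mathtt{v}}}
\DeclareMathOperator{\Lip}{Lip}

\title[A short proof of solenoidal injectivity in low regularity]
{A short proof of solenoidal injectivity on non-positively curved manifolds of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
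Ilmavirta and Kykk\"anen showed that on a simple manifold with a $C^{1,1}$ metric of non-positive curvature, every symmetric $C^{1,1}$ tensor field with vanishing X-ray transform has a Lipschitz potential.
We give a short self-contained proof, valid for all Lipschitz tensor fields.
The potential is defined by projecting the solution of the transport equation onto polynomials in each tangent space, and one application of the Pestov identity shows that it works.
The argument needs no boundary determination, no spherical harmonics and no elliptic theory.
\end{abstract}

\maketitle

\section{Introduction}

How much machinery does it take to find the kernel of the geodesic X-ray transform when the metric is only $C^{1,1}$?
For smooth simple manifolds of non-positive curvature, Pestov and Sharafutdinov~\cite{PS88} proved that the kernel consists of the potential tensor fields.
Ilmavirta and Kykk\"anen~\cite{IK24} extended this to $C^{1,1}$ metrics, the weakest H\"older regularity that guarantees uniqueness of geodesics.

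Their proof is the only one we know at this regularity.
It first changes the gauge so that the tensor field vanishes on the boundary.
It then expands the solution of the transport equation in spherical harmonics, applies the Pestov identity of~\cite{IK23} in each degree, and iterates the resulting estimates to infinity.
An injectivity result for the degree-raising part of the geodesic vector field, based on Santal\'o's formula and a Friedrichs inequality, completes the argument.

Of these ingredients we keep only the Pestov identity, which we prove here.
The rest is replaced by two observations about an $m$-tensor field~$f$ with vanishing X-ray transform and its integral function~$u$.

First, $f$ has mean zero on every maximal geodesic, so it is automatically small on the short ones.
This is enough to make~$u$ Lipschitz.

Second, subtract from~$u$, in each tangent space, its orthogonal projection onto the homogeneous polynomials of degree $m-1$, and call the remainder~$w$.
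The Pestov identity on the tangent bundle writes the pairing $\iip{\gv Xw}{\gh w}$ as a sum of non-negative terms.
The components of $\gv Xw$ are homogeneous polynomials of degree $m-1$, and those of $\gh w$ are orthogonal to all such polynomials.
So the pairing vanishes, and the theorem follows.

\subsection{Main result}

The terminology is that of~\cite{IK24} and is recalled in section~\ref{sec:notation}.

\begin{theorem}
\label{thm:main}
Let $(M,g)$ be a simple $C^{1,1}$ manifold of dimension $n\ge2$ whose sectional curvature is non-positive almost everywhere, and let $m\ge1$.
\begin{enumerate}
\item\label{item:1}
Every symmetric $(m-1)$-tensor field $p\in C^{1,1}(M)$ with $p|_{\partial M}=0$ satisfies $I(\sigma\nabla p)=0$.
\item\label{item:2}
Every symmetric $m$-tensor field $f\in\Lip(M)$ with $If=0$ equals $\sigma\nabla p$ almost everywhere, for some symmetric $(m-1)$-tensor field $p\in\Lip(M)$ with $p|_{\partial M}=0$.
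\end{enumerate}
\end{theorem}

\subsection{Regularity discussion}

Theorem~\ref{thm:main} contains~\cite[Theorem 1]{IK24}, where claim~\eqref{item:2} is proved for $f\in C^{1,1}(M)$.
The extra derivative is spent there on boundary determination, a step we do not take.
The regularity of the potential is the same as in~\cite{IK24}.
Of the three conditions that define a simple $C^{1,1}$ manifold we use only one, the Lipschitz continuity of the squared travel time.

The proof quotes no result from integral geometry.
Its analytic tools are Gr\"onwall's inequality, Rademacher's theorem and mollification.
The metric is never approximated.

\subsection{Related results}

Energy identities of this type go back to Mukhometov~\cite{Muk77}.
The version on the tangent bundle that we use, and the idea of making its mixed term vanish by a choice of gauge, are due to Pestov and Sharafutdinov~\cite{PS88}; see also~\cite[Chapter 4]{Sha94} and, for closed manifolds,~\cite{CS98}.
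Their gauge makes~$f$ divergence free, and reaching it requires the solution of an elliptic boundary value problem.
Here the gauge is reached by inverting a Gram matrix at each point, which visibly preserves Lipschitz regularity and zero boundary values.

Removing the low-degree part of the integral function is an idea of Paternain, Salo and Uhlmann~\cite{PSU13,PSU15}.
They work on the sphere bundle and estimate the terms of the Pestov identity by means of spherical harmonics.
The degree-by-degree method of~\cite{IK24} also descends from~\cite{PSU15}.
Our argument combines this subtraction with the identity of~\cite{PS88}, after which there is nothing left to estimate.
We are not aware of an earlier use of this combination.

The notion of a simple $C^{1,1}$ manifold comes from~\cite{IK23}, which treats functions and one-forms.
That article proves a Pestov identity on the sphere bundle by smoothing the metric.
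It also uses the squared travel time to show that the integral function is Lipschitz when the integrand vanishes on the boundary.
Lemma~\ref{lma:regularity} is a variant of that estimate in which $If=0$ replaces the boundary condition.
Our passage from smooth to Lipschitz functions in lemma~\ref{lma:pestov} is the commutator argument of Friedrichs~\cite{Fri44}.
For injectivity on $L^p$ functions under stronger, but still finite, smoothness of the metric, see~\cite{IKL23,KMS26}.

\section{Proof of the main theorem}

\subsection{Basic definitions and notation}
\label{sec:notation}

Throughout, $M\subset\R^n$ is the closed unit ball and~$g$ is a $C^{1,1}$ Riemannian metric on it.
Points of $TM=M\times\R^n$ are written $z=(x,v)$, and $-z\coloneqq(x,-v)$.
The symbols $\ip{\cdot}{\cdot}$ and $\abs{v}$ refer to~$g$, and repeated indices are summed.
We write~$d$ for the Euclidean distance on~$\R^{2n}$.
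On the unit sphere bundle~$SM$, a compact $C^1$ submanifold, $d$ is comparable to the intrinsic distance.
A function on $TM\setminus0$ \emph{vanishes over $\partial M$} if it is zero whenever $x\in\partial M$.

\subsubsection{Geodesic flow and simplicity}

The Christoffel symbols~$\Gamma^k_{ij}$ are Lipschitz.
Hence the vector fields
\[
\delta_i\coloneqq\partial_{x^i}-\Gamma^k_{ij}v^j\partial_{v^k}
\qquad\text{and}\qquad
X\coloneqq v^i\delta_i
\]
have locally Lipschitz coefficients.
The flow~$\phi_t$ of~$X$ is the geodesic flow.
For $z\in TM\setminus0$, the travel time~$\tau(z)$ is the largest forward time for which $\phi_t(z)$ is defined in~$TM$.

The manifold is \emph{simple $C^{1,1}$} in the sense of~\cite{IK23,IK24} if its global index form is positive definite, any two points are joined by a unique interior geodesic whose length depends continuously on them, and
\begin{equation}
\label{eq:tau}
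\tau^2\in\Lip(SM).
\end{equation}
Only~\eqref{eq:tau} will be used.
It implies that~$\tau$ is bounded and continuous on~$SM$.

\subsubsection{The X-ray transform}

We identify a symmetric $k$-tensor field~$f$ with the function $f(x,v)=f_{j_1\cdots j_k}(x)v^{j_1}\cdots v^{j_k}$.
Thus symmetric $k$-tensor fields are the functions on~$TM$ that are homogeneous polynomials of degree~$k$ in~$v$, and their regularity is that of the coefficients.
In this notation the symmetrized covariant derivative is
\begin{equation}
\label{eq:Xp}
\sigma\nabla p=Xp
\end{equation}
wherever~$p$ is differentiable.
The integral function of a continuous tensor field~$f$ is
\[
u^f(z)\coloneqq\int_0^{\tau(z)}f(\phi_t(z))\,\der t,
\qquad z\in TM\setminus0.
\]
Its restriction to the inward pointing unit vectors over~$\partial M$ is the X-ray transform~$If$.

\subsubsection{Differential operators and curvature}

A \emph{section} is a map $(x,v)\mapsto Y^i(x,v)\partial_{x^i}\in T_xM$.
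For a function~$w$ and a section~$Y$ we set
\begin{align*}
(\gh w)^i&\coloneqq g^{ij}\delta_jw,
&
\divh Y&\coloneqq\delta_iY^i+\Gamma^i_{ik}Y^k,
\\
(\gv w)^i&\coloneqq g^{ij}\partial_{v^j}w,
&
\divv Y&\coloneqq\partial_{v^i}Y^i,
\\
(XY)^i&\coloneqq X(Y^i)+\Gamma^i_{jk}v^jY^k,
&
RY&\coloneqq R(Y,v)v.
\end{align*}
Unlike in~\cite{PSU15,IK24}, the gradients are not projected onto~$v^\perp$.
This matters, because the full vertical gradient lowers the degree of a polynomial by one.

The curvature tensor is given by the usual formula at the points where the Christoffel symbols are differentiable, and it belongs to $L^\infty(M)$.
The curvature assumption of theorem~\ref{thm:main} says that, for almost every~$x$, we have $\ip{R(y,v)v}{y}\le0$ for all $y,v\in T_xM$.

\subsubsection{The inner product}

Fix a non-negative function $\chi\in C_c^\infty((0,\infty))$ that is not identically zero.
Put $\rho(x,v)\coloneqq\chi(\abs{v}^2)$ and $\der\mu\coloneqq\det g(x)\,\der x\,\der v$.
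For sections we define
\[
\iip{Y}{Z}\coloneqq\int_{TM}\ip{Y}{Z}\,\rho\,\der\mu,
\qquad
\norm{Y}^2\coloneqq\iip{Y}{Y},
\]
and we use the same notation for functions.
The weight confines all integrals to a compact subset of $TM\setminus0$.

\subsection{Proof of the theorem}

We need three lemmas, which are proved in sections~\ref{sec:regularity} and~\ref{sec:pestov}.
None of them involves the sign of the curvature.

\begin{lemma}[Regularity of the integral function]
\label{lma:regularity}
Assume~\eqref{eq:tau}, and let $f\in\Lip(M)$ be a symmetric $m$-tensor field with $If=0$.
Then~$u^f$ is locally Lipschitz on $TM\setminus0$, vanishes over~$\partial M$, and satisfies $Xu^f=-f$ almost everywhere.
\end{lemma}

\begin{lemma}[Choice of the potential]
\label{lma:potential}
Let~$u$ be locally Lipschitz on $TM\setminus0$ and vanish over~$\partial M$.
There is a symmetric $(m-1)$-tensor field $p\in\Lip(M)$ with $p|_{\partial M}=0$ such that
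\[
\iip{Y}{\gh(u+p)}=0
\]
for every section~$Y$ whose components are homogeneous polynomials of degree $m-1$ in~$v$ with coefficients in $L^\infty(M)$.
\end{lemma}

\begin{lemma}[Pestov identity]
\label{lma:pestov}
Let~$w$ be locally Lipschitz on $TM\setminus0$ and vanish over~$\partial M$.
Suppose that $Xw=F$ almost everywhere, where $F\in L^\infty(M)$ is a symmetric $m$-tensor field.
Then
\begin{equation}
\label{eq:pestov}
2\iip{\gv F}{\gh w}
=
\norm{\gh w}^2-\iip{R\gv w}{\gv w}+(n+2m-2)\norm{\abs{v}^{-1}F}^2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Claim~\eqref{item:1}:
By~\eqref{eq:Xp} we have $I(\sigma\nabla p)(z)=p(\phi_{\tau(z)}(z))-p(z)$.
Both points lie over~$\partial M$, so this is zero.

Claim~\eqref{item:2}:
By lemma~\ref{lma:regularity} we may apply lemma~\ref{lma:potential} to~$u^f$.
Let~$p$ be the resulting tensor field and put $w\coloneqq u^f+p$.
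Then~$w$ is locally Lipschitz on $TM\setminus0$ and vanishes over~$\partial M$, and almost everywhere
\[
Xw=\sigma\nabla p-f\eqqcolon F.
\]
Since~$F$ is a bounded symmetric $m$-tensor field, lemma~\ref{lma:pestov} applies.

The components of $\gv F$ are homogeneous polynomials of degree $m-1$ with bounded coefficients.
By lemma~\ref{lma:potential} the left side of~\eqref{eq:pestov} is therefore zero.
By the curvature assumption, the right side is at least $(n+2m-2)\norm{\abs{v}^{-1}F}^2$.
Hence for almost every~$x$ the polynomial $F(x,\cdot)$ vanishes on the non-empty open set where $\rho(x,\cdot)>0$, and so it vanishes identically.
That is, $f=\sigma\nabla p$ almost everywhere.
\end{proof}

\section{Preliminaries}

The formulas of this section are classical for smooth metrics~\cite{Sha94}.
We derive them to show that Lipschitz Christoffel symbols suffice.

\subsection{Integration by parts}

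Let the function~$a$ and the sections $Y,Z$ be locally Lipschitz on $TM\setminus0$.
Since $\partial_{x^i}\det g=2\Gamma^k_{ki}\det g$, we have
\[
\det g\,\divh Y
=
\partial_{x^i}\bigl(\det g\,Y^i\bigr)
-\partial_{v^k}\bigl(\det g\,\Gamma^k_{ij}v^jY^i\bigr).
\]
Also $\delta_i\abs{v}^2=0$, so $\rho\divh Y=\divh(\rho Y)$.
Thus $\int\rho\divh Y\,\der\mu=0$ if~$Y$ vanishes over~$\partial M$.
Now $\divh(aY)=\ip{\gh a}{Y}+a\divh Y$ and $\divh(\ip{Y}{Z}v)=\ip{XY}{Z}+\ip{Y}{XZ}$.
For~$Y$ vanishing over~$\partial M$ we obtain
\begin{equation}
\label{eq:ibp-h}
\iip{Y}{\gh a}=-\iip{\divh Y}{a}
\qquad\text{and}\qquad
\iip{XY}{Z}=-\iip{Y}{XZ}.
\end{equation}
Integrating by parts in each fibre and using $\gv\rho=2\chi'(\abs{v}^2)v$ gives
\begin{equation}
\label{eq:ibp-v}
\iip{\divv Y}{a}
=
-\iip{Y}{\gv a}-2\int_{TM}a\ip{Y}{v}\chi'(\abs{v}^2)\,\der\mu.
\end{equation}

\subsection{Commutator formulas}

Let~$w$ be a smooth function of $(x,v)$, and write $V\coloneqq\gv w$ and $W\coloneqq\gh w$.
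Then $V$, $W$ and~$Xw$ are locally Lipschitz, and almost everywhere
\begin{align}
\label{eq:c1}
\gv Xw&=XV+W,
\\
\label{eq:c2}
\divh V&=\divv W,
\\
\label{eq:c3}
\ip{V}{XW}&=\ip{V}{\gh Xw}+\ip{RV}{V}.
\end{align}
To see this, lower the indices, so that $V_j=\partial_{v^j}w$ and $W_j=\delta_jw$.
As~$g$ is parallel, every section satisfies $(XY)_j=v^i(\delta_iY_j-\Gamma^k_{ij}Y_k)$ and $\divh Y=g^{ij}(\delta_iY_j-\Gamma^k_{ij}Y_k)$.
Wherever the Christoffel symbols are differentiable, the definition of~$\delta_i$ gives
\[
\partial_{v^j}W_i=\delta_iV_j-\Gamma^k_{ij}V_k
\qquad\text{and}\qquad
\delta_iW_j-\delta_jW_i=\ip{R(\partial_{x^j},\partial_{x^i})v}{V}.
\]
Contracting the first equation with~$v^i$ gives~\eqref{eq:c1}, because $Xw=v^iW_i$.
Contracting it with~$g^{ij}$ gives~\eqref{eq:c2}.
Contracting the second equation with $v^iV^j$ gives~\eqref{eq:c3}, because $\delta_jXw=v^i(\delta_jW_i-\Gamma^k_{ij}W_k)$.

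\section{Regularity lemmas}
\label{sec:regularity}

\subsection{Regularity of the integral function}

\begin{proof}[Proof of lemma~\ref{lma:regularity}]
Write $u\coloneqq u^f$.
Reparametrizing geodesics shows that $u(x,v)=\abs{v}^{m-1}u(x,v/\abs{v})$.
It is therefore enough to prove the boundary condition and the Lipschitz bound on~$SM$.
Below, $C$ denotes constants depending only on~$g$ and~$f$.

The travel time is zero on outward pointing vectors over~$\partial M$, and by continuity also on tangential ones.
On inward pointing vectors $u=If=0$.
Thus~$u$ vanishes over~$\partial M$.
Evaluating~$u$ at the initial point of the maximal geodesic through $z\in SM$, we get
\[
\int_{-\tau(-z)}^{\tau(z)}f(\phi_t(z))\,\der t=0.
\]
This has two consequences.
Splitting the integral at $t=0$ gives
\begin{equation}
\label{eq:parity}
u(-z)=(-1)^{m+1}u(z).
\end{equation}
Moreover, if $\tau(z)>0$, the integrand has a zero.
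The integrand is Lipschitz in~$t$, uniformly in~$z$, so in this case
\begin{equation}
\label{eq:small}
\abs{f(\phi_t(z))}\le C\bigl(\tau(z)+\tau(-z)\bigr)
\qquad\text{for }0\le t\le\tau(z).
\end{equation}

Let $z,z'\in SM$.
By~\eqref{eq:parity}, neither $\abs{u(z)-u(z')}$ nor $d(z,z')$ changes if we swap the two points or replace them by $-z,-z'$.
We may thus assume that $\tau(z)$ is the largest of the four numbers $\tau(\pm z),\tau(\pm z')$.
We may also assume $\tau(z)>0$, since otherwise $u(z)=u(z')=0$.
Then the right side of~\eqref{eq:small} is at most $2C\tau(z)$.
Since~$\tau$ is bounded, Gr\"onwall's inequality gives $d(\phi_t(z),\phi_t(z'))\le Cd(z,z')$ for $0\le t\le\tau(z')$.
Therefore
\begin{align*}
\abs{u(z)-u(z')}
&\le
\int_0^{\tau(z')}\abs{f(\phi_t(z))-f(\phi_t(z'))}\,\der t
+\int_{\tau(z')}^{\tau(z)}\abs{f(\phi_t(z))}\,\der t
\\
&\le Cd(z,z')+C\tau(z)\bigl(\tau(z)-\tau(z')\bigr)
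\\
&\le Cd(z,z')+C\bigl(\tau(z)^2-\tau(z')^2\bigr).
\end{align*}
By~\eqref{eq:tau}, this is at most $Cd(z,z')$.

Finally, $u(\phi_s(z))=\int_s^{\tau(z)}f(\phi_t(z))\,\der t$.
Differentiating at $s=0$ gives $Xu=-f$ at every interior point where~$u$ is differentiable, hence almost everywhere.
\end{proof}

\subsection{Construction of the potential}

\begin{proof}[Proof of lemma~\ref{lma:potential}]
For each $x\in M$, let $p(x,\cdot)$ be the orthogonal projection of $-u(x,\cdot)$ onto the homogeneous polynomials of degree $m-1$ in the space $L^2(\R^n,\rho(x,v)\,\der v)$.
In the basis of monomials~$v^\alpha$ of that degree, its coefficient vector is $-G(x)^{-1}c(x)$, where
\[
G_{\alpha\beta}(x)=\int_{\R^n}v^\alpha v^\beta\rho(x,v)\,\der v
\qquad\text{and}\qquad
c_\alpha(x)=\int_{\R^n}v^\alpha u(x,v)\rho(x,v)\,\der v.
\]
The functions~$\rho$ and~$u\rho$ are Lipschitz with compact support in~$TM$, so~$G$ and~$c$ are Lipschitz.
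The Gram matrix~$G$ is positive definite at each point of the compact set~$M$, and $c|_{\partial M}=0$.
Hence $p\in\Lip(M)$ and $p|_{\partial M}=0$.

Let~$Y$ be as in the statement.
Suppose first that its coefficients are smooth and compactly supported in the interior of~$M$.
The operators $\partial_{x^i}$ and $v^j\partial_{v^k}$ preserve homogeneous polynomials of degree $m-1$ in~$v$, so $\divh Y$ is such a polynomial.
It is thus orthogonal to $u+p$ in each fibre, and~\eqref{eq:ibp-h} gives
\[
\iip{Y}{\gh(u+p)}=-\iip{\divh Y}{u+p}=0.
\]
Since $\gh(u+p)$ is bounded on the support of~$\rho$, the general case follows by approximating the coefficients of~$Y$ in $L^1(M)$.
\end{proof}

\section{The energy identity}
\label{sec:pestov}

\begin{proof}[Proof of lemma~\ref{lma:pestov}]
We first prove the identity
\begin{equation}
\label{eq:pestov0}
2\iip{\gv Xw}{\gh w}
=
\norm{\gh w}^2-\iip{R\gv w}{\gv w}-2\int_{TM}(Xw)^2\chi'(\abs{v}^2)\,\der\mu,
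\end{equation}
and then rewrite its last term.

\emph{Step 1: Smooth functions.}
Let~$w$ be any function that is smooth near the support of~$\rho$ and vanishes for~$x$ near~$\partial M$.
Write $V=\gv w$ and $W=\gh w$.
By~\eqref{eq:c1}, \eqref{eq:ibp-h} and~\eqref{eq:c3},
\[
\iip{\gv Xw}{W}
=\norm{W}^2-\iip{V}{XW}
=\norm{W}^2-\iip{RV}{V}-\iip{V}{\gh Xw}.
\]
By~\eqref{eq:ibp-h}, \eqref{eq:c2} and~\eqref{eq:ibp-v}, together with $\ip{W}{v}=Xw$,
\[
-\iip{V}{\gh Xw}
=\iip{\divv W}{Xw}
=-\iip{W}{\gv Xw}-2\int_{TM}(Xw)^2\chi'(\abs{v}^2)\,\der\mu.
\]
These two lines give~\eqref{eq:pestov0}.

\emph{Step 2: Lipschitz functions.}
Let~$w$ and~$F$ be as in the lemma.
Extend~$g$ to a $C^{1,1}$ metric on a slightly larger ball~$M'$, for instance by
\[
g_{ij}((1+s)\theta)\coloneqq3g_{ij}((1-s)\theta)-2g_{ij}((1-2s)\theta)
\]
for $\theta\in\partial M$ and small $s>0$.
Extend~$w$ and~$F$ by zero to $x\notin M$.
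Then~$w$ is still locally Lipschitz for $v\ne0$, and $Xw=F$ still holds almost everywhere.
Let $K\subset TM'\setminus0$ be a compact neighbourhood of the support of~$\rho$.

Let~$\eta_\eps$ be a standard mollifier on~$\R^{2n}$ and put $w_\eps\coloneqq\eta_\eps*w$.
For small~$\eps$, step~1 applies to~$w_\eps$ on~$M'$.
The first derivatives of~$w_\eps$ converge to those of~$w$ in $L^2(K)$, and~$R$ is bounded.
So the right side of~\eqref{eq:pestov0} passes to the limit.
For the left side it is enough to show that $\gv Xw_\eps\to\gv F$ weakly in $L^2(K)$.

Write $X=b^l(z)\partial_{z^l}$.
Then $Xw_\eps=\eta_\eps*F+r_\eps$, where
\[
r_\eps(z)=\int\eta_\eps(z-y)\bigl(b^l(z)-b^l(y)\bigr)\partial_lw(y)\,\der y.
\]
For $z\in K$, on the support of the integrand, we have $\abs{b^l(z)-b^l(y)}\le C\eps$, and both $\partial_{v^j}b^l$ and $\partial_lw$ are bounded.
Since $\int\abs{\partial_{v^j}\eta_\eps}\le C/\eps$, it follows that $\abs{\partial_{v^j}r_\eps}\le C$ on~$K$.
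Also $\partial_{v^j}(\eta_\eps*F)=\eta_\eps*\partial_{v^j}F$ is uniformly bounded on~$K$, as~$F$ is a polynomial in~$v$ with bounded coefficients.
Thus $\partial_{v^j}Xw_\eps$ is bounded in $L^2(K)$.
Because $Xw_\eps\to F$ in $L^2(K)$, its only possible weak limit is $\partial_{v^j}F$, and the required convergence follows.

In the limit all integrands vanish for $x\notin M$.
This proves~\eqref{eq:pestov0} for~$w$ on~$M$.

\emph{Step 3: The last term.}
Since~$F$ is homogeneous of degree~$m$ in~$v$, Euler's formula gives
\[
\divv\bigl(\abs{v}^{-2}F^2\rho\,v\bigr)
=(n+2m-2)\abs{v}^{-2}F^2\rho+2F^2\chi'(\abs{v}^2).
\]
The left side integrates to zero over each fibre.
Hence the last term of~\eqref{eq:pestov0}, with its sign, equals $(n+2m-2)\norm{\abs{v}^{-1}F}^2$, which proves~\eqref{eq:pestov}.
\end{proof}

\end{document}
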